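\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^+}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\SP}[1]{\mathbb{SP}_l^u(h,#1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Mean reflected stochastic differential equations with two constraints: general existence and sharp conditions for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
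We consider stochastic differential equations (SDEs) in which a deterministic reflection term keeps $Eh(t,X_t)$ between two c\`adl\`ag barriers. They are known to be well posed when $h$ is bi-Lipschitz, the coefficients are Lipschitz and the drivers have bounded predictable characteristics. We prove strong existence for continuous strictly increasing $h$, subject to growth conditions, and show that uniqueness can fail. For drivers with jumps we characterize the Lipschitz functions $h$ for which uniqueness always holds. For continuous drivers we give a sharp integral test involving $h$ and the moduli of continuity of both coefficients. In particular, for Lipschitz coefficients local H\"older continuity of the inverse of $h$ suffices, while the Yamada--Watanabe theorem fails even for bi-Lipschitz $h$.
\end{abstract}

\section{Introduction}

We are concerned with the equation
\begin{equation}\label{sde}
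X_t=X_0+\int_0^tf(s,X_{s-})\,dM_s+\int_0^tg(s,X_{s-})\,dV_s+k_t,\quad t\in\Rp.
\end{equation}
Here $M$ is a square integrable martingale and $V$ is an adapted process of integrable variation. The unknown function $k$ is deterministic and acts in a minimal way to ensure that
\begin{equation}\label{constr}
l_t\le Eh(t,X_t)\le u_t,\quad t\in\Rp,
\end{equation}
where $h$ is increasing in $x$ and the c\`adl\`ag barriers $l\le u$ may touch.

Reflection acting on the paths of a diffusion goes back to Skorokhod \cite{Sk}. Reflection acting on the law was introduced by Briand, Elie and Hu \cite{BEH} for backward equations, and forward equations with one barrier were treated in \cite{BCGL,BGL}. Problem \eqref{sde}--\eqref{constr} is due to Falkowski and S\l omi\'nski. Their Theorem 4.3 in \cite{FS} gives a unique strong solution when $X_0$ is integrable, $h$ has linear growth and is Lipschitz in $t$,
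\begin{equation}\label{bilip}
c_1|x-y|\le|h(t,x)-h(t,y)|\le c_2|x-y|,\qquad c_1,c_2>0,
\end{equation}
and the following conditions hold.
\begin{itemize}
\item[(A1)] $f,g$ are continuous and $|f(t,x)|+|g(t,x)|\le\mu(1+|x|)$.
\item[(A2)] $|f(t,x)-f(t,y)|+|g(t,x)-g(t,y)|\le c|x-y|$.
\item[(M)] $\max(\langle M\rangle_t,\widetilde{|V|}_t)\le m_t$ for a deterministic nondecreasing c\`adl\`ag $m$ with $m_0=0$.
\end{itemize}
Later work on forward equations covers McKean--Vlasov coefficients \cite{HX}, $G$-Brownian motion \cite{LN} and several dimensions with affine $h$ \cite{JLM}. As far as we know, the uniqueness results in this line all keep \eqref{bilip} and Lipschitz coefficients, which make the Picard map a contraction. Li \cite{Li} removes the bi-Lipschitz condition for constraints on paths, and Li and Shi \cite{LiShi} allow non-Lipschitz generators in backward equations.

For a fixed input process the reflection problem needs only strict monotonicity and continuity of $h$. One may therefore hope that \eqref{bilip} is superfluous for \eqref{sde} as well. We show that this is true for existence and false for uniqueness, and we find the conditions that replace \eqref{bilip}.

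The plan of the paper is the following. Section 2 treats the Skorokhod problem with mean minimality condition for continuous strictly increasing $h$. It also contains a comparison lemma, which takes the place of the Lipschitz estimates of \cite{FS}.

In Section 3 we prove the existence of strong solutions (Theorem \ref{exist}). No modulus of continuity is required of $h$ or of its inverse. Condition (M) is not needed if $h$ is bounded, or if $f,g$ are bounded and $h$ has linear growth.

Section 4 deals with uniqueness for general drivers. If $h=h(x)$ is Lipschitz and strictly increasing, then uniqueness holds for all data satisfying (A1), (A2), (M) \emph{if and only if}
\begin{equation}\label{series}
\sum_{n\ge1}2^n\big(h(x_n+2^{-n})-h(x_n)\big)=\infty\quad\text{for every convergent sequence }(x_n).
\end{equation}
Theorems \ref{uniq} and \ref{conv} prove this in a form that also covers non-Lipschitz $h$. The uniqueness theorem weakens (M) too. For example, $M$ may be any continuous square integrable martingale.

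Section 5 is about continuous drivers such as $M=W$, $V_t=t$. Let $\rho_f,\rho_g$ be concave moduli of continuity of $f,g$, and let $K(r)$ bound the ratio of two increments of $h$ over intervals of length $r$. Uniqueness holds throughout the class determined by $(\rho_f,\rho_g,K)$ \emph{if and only if}
\begin{equation}\label{test}
\int_0^1\frac{dr}{\rho_g(r)+r^{-1}\rho_f(r)^2\log K(r)}=\infty
\end{equation}
(Theorems \ref{cuniq} and \ref{cconv}). Thus for Lipschitz coefficients one may take $h(x)=|x|^p\operatorname{sgn}x$ with any $p>0$. In the other direction, the one-dimensional theorem of Yamada and Watanabe \cite{YW} does not extend to \eqref{sde}, even under \eqref{bilip}. The counterexamples need only one continuous barrier.

We end with notation. The filtration $(\F_t)$ satisfies the usual conditions, $X_0$ is $\F_0$-measurable, $M_0=V_0=0$ and $EM_q^2+E|V|_q<\infty$ for all $q$, where $|V|$ is the total variation. We write $\widetilde B$ for the predictable compensator of $B$ and $H\cdot M$ for the stochastic integral. The inequality $dU\le dU'$ means that $U'-U$ is nondecreasing. $D$ is the space of real c\`adl\`ag functions on $\Rp$, $x^*_q=\sup_{t\le q}|x_t|$, and $\|\cdot\|_p$ is the norm of $L^p(P)$. We set
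\[
r_n=2^{-n},\qquad \nabla_rh(t,x)=h(t,x+r)-h(t,x).
\]
Sequences tend to $t$ \emph{from the same side} if they tend to $t$ and their terms are either all $<t$ or all $\ge t$. The constant $C$ may change from line to line.

\section{The mean Skorokhod problem for increasing $h$}

Throughout the paper we assume that
\begin{itemize}
\item[(H0)] $h:\Rp\times\R\to\R$ is continuous and $x\mapsto h(t,x)$ is strictly increasing.
\end{itemize}
The barriers $l\le u$ belong to $D$. We also allow one of them to be absent ($u=+\infty$ or $l=-\infty$), and then all terms referring to it are omitted.

\begin{definition}\label{def}
Let $Y$ be an adapted c\`adl\`ag process. We write $(X,k)=\SP{Y}$ if $k\in D$, $k_0=0$, and
\begin{itemize}
\item[(i)] $X=Y+k$ and $\{h(t,X_t):t\le q\}$ is uniformly integrable for every $q$;
\item[(ii)] $\gamma_t:=Eh(t,X_t)\in[l_t,u_t]$ for all $t$;
\item[(iii)] for $s\le t$ we have $k_t\ge k_s$ if $\gamma<u$ on $(s,t]$, and $k_t\le k_s$ if $\gamma>l$ on $(s,t]$; also $\Delta k_t\ge0$ if $\gamma_t<u_t$, and $\Delta k_t\le0$ if $\gamma_t>l_t$.
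\end{itemize}
A (strong) solution of \eqref{sde} is a pair such that $(X,k)=\SP{Y}$ with $Y=X_0+f(\cdot,X_-)\cdot M+g(\cdot,X_-)\cdot V$.
\end{definition}

Under the assumptions of \cite{FS} this is the definition used there. For existence the barriers have to be attainable:
\begin{itemize}
\item[(L)] $l_t,l_{t-},u_t,u_{t-}$ belong to the open interval $h(t,\R)$ for every $t$.
\end{itemize}

\begin{lemma}\label{root}
Let $t_n\to t$, $\xi_n\to\xi$ in law and $y_n\to y$, where $y_n\in h(t_n,\R)$ and $y\in h(t,\R)$. Suppose that $\{h(t_n,\xi_n+z)\}_n$ is uniformly integrable for every $z\in\R$. Then the equations $Eh(t_n,\xi_n+z_n)=y_n$ and $Eh(t,\xi+z_\infty)=y$ have unique roots, and $z_n\to z_\infty$.
\end{lemma}
\begin{proof}
By uniform integrability, $Eh(t_n,\xi_n+z)\to Eh(t,\xi+z)\in\R$ for every $z$. These functions of $z$ are strictly increasing. By monotone convergence they are continuous, with ranges $h(t_n,\R)$ and $h(t,\R)$. Evaluating them at $z_\infty\pm\varepsilon$ gives $|z_n-z_\infty|<\varepsilon$ for large $n$.
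\end{proof}

The reduction to a deterministic problem in \cite[Theorem 2.3]{FS} now carries over.

\begin{proposition}\label{reduce}
Assume {\rm(L)}. Let $\{h(t,Y_t+z):t\le q\}$ be uniformly integrable for all $q,z$, and let $l_0\le Eh(0,Y_0)\le u_0$. Define $\bar l,\bar u$ by
\begin{equation}\label{bars}
Eh(t,Y_t+\bar l_t)=l_t,\qquad Eh(t,Y_t+\bar u_t)=u_t.
\end{equation}
Then $\bar l,\bar u\in D$ and $\SP{Y}$ has a unique solution. It is given by $k=\Lambda(\bar l,\bar u)$, with $\Lambda$ as in \eqref{lambda}.
\end{proposition}
\begin{proof}
Lemma \ref{root} shows that $\bar l,\bar u$ are c\`adl\`ag. Clearly $\bar l\le\bar u$ and $\bar l_0\le0\le\bar u_0$. For $k\in D$ and $t\le q$ the variable $h(t,Y_t+k_t)$ lies between $h(t,Y_t-k^*_q)$ and $h(t,Y_t+k^*_q)$, which gives the uniform integrability in (i). Finally, $\gamma_t-l_t$ has the sign of $k_t-\bar l_t$, and $\gamma_t-u_t$ has the sign of $k_t-\bar u_t$. So (ii) and (iii) are the conditions of Theorem \ref{det}.
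\end{proof}

The next lemma is a quantitative form of the usual last exit time argument for one-dimensional reflection.

\begin{lemma}\label{level}
Let $(X^i,k^i)=\SP{Y^i}$ and $\gamma^i_t=Eh(t,X^i_t)$, $i=1,2$, and put $\delta=k^2-k^1$. If $|\delta_q|>r>0$, then there is $t\le q$ such that
\[
|\delta_t|>r/2,\qquad\delta^*_{t-}\le r,\qquad\delta_t(\gamma^2_t-\gamma^1_t)\le0.
\]
\end{lemma}
\begin{proof}
Let $\sigma=\inf\{s:|\delta_s|>r\}\le q$. Then $\delta^*_{\sigma-}\le r$, and by symmetry we may assume that $\delta_\sigma\ge r$. Suppose the assertion is false. Then
\begin{equation}\label{strict}
l_s\le\gamma^1_s<\gamma^2_s\le u_s\quad\text{whenever }s\le\sigma\text{ and }\delta_s>r/2.
\end{equation}
Let $\tau=\sup\{s\le\sigma:\delta_s\le r/2\}$. By \eqref{strict} and (iii), $k^1_\sigma\ge k^1_\tau$ and $k^2_\sigma\le k^2_\tau$, so $\delta_\tau\ge r$. The definition of $\tau$ then gives $\tau>0$ and $\delta_{\tau-}\le r/2$. But \eqref{strict} at $s=\tau$ and (iii) imply $\Delta\delta_\tau\le0$, a contradiction.
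\end{proof}

\section{Existence of solutions}

Besides (M) we use two other conditions on the drivers.
\begin{itemize}
\item[(Me)] $B=[M]+[V]+|V|$ is locally integrable and $E\exp(\lambda\widetilde B_q)<\infty$ for all $\lambda,q>0$.
\item[(Mc)] $M,V$ are continuous, and $d\langle M\rangle\le dm$, $d|V|\le dm$ for a deterministic continuous nondecreasing $m$ with $m_0=0$.
\end{itemize}
Put $\xi=1+|X_0|$. Let $\RR$ be the set of processes $R=H\cdot M+G\cdot V$, where $H,G$ are predictable and $|H|+|G|\le\mu(\xi+|R_-|)$.

\begin{lemma}\label{family}
{\rm(i)} The family $\{R^*_q:R\in\RR\}$ is bounded in probability. If $R^n\in\RR$ and $s_n,t_n\to t$ from the same side, then $R^n_{t_n}-R^n_{s_n}\to0$ in probability.

{\rm(ii)} The family $\{\xi^p+|R_t|^p:t\le q,\ R\in\RR\}$ is uniformly integrable in each of the cases
\begin{itemize}
\item[\rm(a)] $p=1$, {\rm(M)} holds and $E|X_0|<\infty$ (here $|R_t|$ may be replaced by $R^*_q$);
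\item[\rm(b)] $p=1$, {\rm(Me)} holds and $EX_0^2<\infty$;
\item[\rm(c)] $p>0$, {\rm(Mc)} holds and $E|X_0|^p<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The function $\phi(x)=(1+x^2)^{1/2}$ satisfies $\phi''\le1/\phi$ and
\[
\phi(x+y+v)\le\phi(x)+\phi'(x)y+\frac{y^2}{2\phi(x)}+|v|.
\]
Hence It\^o's formula for $U=\phi(R/\xi)$ gives, with local martingales $N,N'$,
\begin{equation}\label{ito}
dU\le CU_-\,d([M]+|V|)+dN,\qquad d(U^2)\le CU_-^2\,d([M]+[V]+|V|)+dN'.
\end{equation}
Let $A=\langle M\rangle+\widetilde{|V|}$. By Lemma \ref{gron}, $P(U^*_q>x,\,A_q\le a)\le e^{Ca}/x$, which proves the first claim. For the second, stop $R^n$ when $\xi+|R^n|$ exceeds a large constant. The integrands are then uniformly bounded, and $E|A_{t_n}-A_{s_n}|\to0$.

(ii) In case (b), Lemma \ref{gron} and \eqref{ito} give $E(e^{-C\widetilde B_q}\xi^2U_t^2)\le E\xi^2$. By H\"older's inequality, $\xi U_t$ is bounded in $L^{3/2}$. In case (c), the Burkholder and Gronwall inequalities bound every conditional moment of $U^*_q$ given $\F_0$ by a constant. So $\xi^pU_t^p$ is bounded in $L^2$ on $\{\xi\le j\}$, and its integral over $\{\xi>j\}$ is at most $CE(\xi^p;\xi>j)$.

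In case (a) we stop all processes at $q$, so that $A\le2m_q$. For a family $\zeta$ of nonnegative variables put $\chi(\zeta)=\lim_{j\to\infty}\sup E(\zeta-j)^+$. This functional is monotone, subadditive and positively homogeneous, and it vanishes exactly on uniformly integrable families. Let $I$ be a predictable set with $\int\one_I\,dA\le a$, and let $|H|+|G|\le\zeta$ on $I$. Then
\begin{equation}\label{nu}
\nu\big((H\one_I\cdot M+G\one_I\cdot V)^*_q\big)\le(3\sqrt a+a)\,\nu(\zeta)
\end{equation}
both for $\nu=E$ and for $\nu=\chi$. For $\nu=E$ this follows from $EN^*_q\le3E\langle N\rangle_q^{1/2}$ (see \cite[Chapter 1, Section 9]{LS}). For $\nu=\chi$, truncate $H,G$ at level $j$. The truncated integrands give a uniformly integrable family, and the remainders are bounded by $(\zeta-j)^+$.

Choose $\varepsilon>0$ with $\mu(3\sqrt\varepsilon+\varepsilon)\le1/2$. The times $\sigma_i=\inf\{t:A_t\ge i\varepsilon\}$ are predictable, and $\sigma_i=\infty$ for $i>2m_q/\varepsilon$. Applying \eqref{nu} to the open stochastic interval $(\sigma_i,\sigma_{i+1})$ and to the graph of $\sigma_{i+1}$, we get
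\[
\nu(R^*_{\sigma_{i+1}-})\le\nu(R^*_{\sigma_i})+\tfrac12\nu(\xi)+\tfrac12\nu(R^*_{\sigma_{i+1}-}),\qquad
\nu(R^*_{\sigma_{i+1}})\le C\nu(\xi)+C\nu(R^*_{\sigma_{i+1}-}).
\]
First take $\nu=E$ and stop $R$ on leaving $[-j,j]$, so that all terms are finite. Induction on $i$ and the limit $j\to\infty$ give $\sup_{\RR}ER^*_q<\infty$. Now take $\nu=\chi$. All terms are finite and $\chi(\xi)=0$, so induction gives $\chi(R^*_q)=0$.
\end{proof}

Apart from (A1), all we need from the coefficients is that the equation without reflection is well posed.
\begin{itemize}
\item[(S)] For each $k\in D$ the equation $Y=X_0+f(\cdot,Y_-+k_-)\cdot M+g(\cdot,Y_-+k_-)\cdot V$ has a unique strong solution $Y^k$, and $(k^n-k)^*_q\to0$ implies $(Y^{k^n}-Y^k)^*_q\to0$ in probability.
\end{itemize}
Conditions (A1) and (A2) imply (S). Existence and uniqueness are classical \cite[Theorem V.7]{Pr}. Continuity follows from Lemma \ref{family}(i), with $c$ in place of $\mu$, applied to $(Y^{k^n}-Y^k)/(k^n-k)^*_q$. Non-Lipschitz examples appear in Section 5.

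\begin{theorem}\label{exist}
Assume {\rm(L)}, {\rm(A1)}, {\rm(S)}, $l_0\le Eh(0,X_0)\le u_0$ and one of the following conditions, for every $q$.
\begin{itemize}
\item[\rm(E1)] $h$ is bounded on $[0,q]\times\R$.
\item[\rm(E2)] $f,g$ are bounded and $\{h(t,Y^k_t+z):t\le q,\ k\in D\}$ is uniformly integrable for each $z$.
\item[\rm(E3)] For some $p$ as in {\rm(a)}, {\rm(b)} or {\rm(c)} of Lemma \ref{family} and some $c_q,C_q>0$,
\begin{equation}\label{growth}
c_q|x|^p-C_q\le h(t,x)\operatorname{sgn}x\le C_q(1+|x|^p),\quad t\le q,\ x\in\R.
\end{equation}
\end{itemize}
Then \eqref{sde} has a strong solution.
\end{theorem}

For bounded $f,g$, condition (E2) holds for all drivers if $h$ has linear growth and $X_0$ is integrable. Under (Mc) it also holds if $h$ has exponential growth and $X_0$ is bounded.

\begin{proof}
Fix $q$ and let $D_q$ be the Banach space of c\`adl\`ag functions on $[0,q]$ vanishing at $0$, with the supremum norm. By (A1),
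\begin{equation}\label{repr}
\text{if }k^*_{t-}\le N,\text{ then }Y^k=X_0+(1+N)R\text{ on }[0,t]\text{ for some }R\in\RR.
\end{equation}
Hence in all three cases $\{h(t,Y^k_t+z):t\le q,\ k^*_q\le N\}$ is uniformly integrable. Define $\bar l(k),\bar u(k)$ by \eqref{bars} with $Y=Y^k$, and put
\[
\Gamma(k)=\Lambda(\bar l(k),\bar u(k)),\qquad b(k)=|\bar l(k)|\vee|\bar u(k)|.
\]
On $[0,t]$ these functions depend only on the restriction of $k$ to $[0,t]$. By Proposition \ref{reduce}, a fixed point $k$ of $\Gamma$ gives the solution $(Y^k+k,k)$ on $[0,q]$.

\emph{Step 1: $\Gamma$ is continuous and compact.} Since $\Lambda$ is Lipschitz, it suffices to treat $\bar l$; the argument for $\bar u$ is the same. Let $(k^n)$ be bounded in $D_q$ and let $s_n,t_n\to t$ from the same side. By \eqref{repr} and Lemma \ref{family}(i), every subsequence has a further one along which $Y^{k^n}_{s_n}$ and $Y^{k^n}_{t_n}$ converge in law to a common limit. By Lemma \ref{root}, $\bar l_{s_n}(k^n)$ and $\bar l_{t_n}(k^n)$ then have a common finite limit. So $\bar l$ maps bounded sets to bounded equiregulated sets, and such sets are relatively compact in the supremum norm \cite{Fr}. If $k^n\to k$ in $D_q$, the same argument and (S) give $\bar l_{t_n}(k^n)-\bar l_{t_n}(k)\to0$ for every sequence $(t_n)$ in $[0,q]$. This is continuity.

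\emph{Step 2: growth of the barriers.} We claim that if $t_n\le q$ and $N_n\to\infty$, then
\begin{equation}\label{small}
(k^n)^*_{t_n-}\le N_n\ \text{ and }\ Y^{k^n}_{t_n}/N_n\to0\text{ in probability}\quad\Longrightarrow\quad b_{t_n}(k^n)/N_n\to0.
\end{equation}
Under (E2) the variables $Y^k_t$, $k\in D_q$, $t\le q$, are bounded in probability, so $b$ is bounded by Lemma \ref{root}. In the other cases write $\zeta_n=Y^{k^n}_{t_n}$, and let $y_n=l_{t_n}$ or $y_n=u_{t_n}$. We may assume that $t_n\to t$ and $y_n\to y\in h(t,\R)$. It suffices to show that for $\varepsilon>0$ and large $n$,
\[
Eh(t_n,\zeta_n-\varepsilon N_n)<y_n<Eh(t_n,\zeta_n+\varepsilon N_n).
\]
Under (E1), the lower limit of the right side is at least $\sup_xh(t,x)>y$, because $\zeta_n+\varepsilon N_n\to+\infty$ in probability. Under (E3), Lemma \ref{family}(ii) and \eqref{repr} give $E|\zeta_n/N_n|^p\to0$. By \eqref{growth} the right side divided by $N_n^p$ then has lower limit at least $c_q\varepsilon^p$. The left side is handled symmetrically.

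\emph{Step 3: the set $\KK=\{k\in D_q:k=\theta\Gamma(k)\text{ for some }\theta\in[0,1]\}$ is bounded.} For $k\in\KK$ we have $k^*_t\le b(k)^*_t$. Suppose that $\KK$ is unbounded and put $\tau=\inf\{t\le q:\sup_{\KK}k^*_t=\infty\}$.

Assume first that $\KK$ is unbounded on $[0,\tau)$. Choose $k^n\in\KK$ with $N_n=(k^n)^*_{\tau-}\to\infty$, and $t_n<\tau$ with $b_{t_n}(k^n)\ge N_n/2$. By Step 1, $t_n\to\tau$. Choose $s_n\le t_n$ tending to $\tau$ so slowly that $(k^n)^*_{s_n}/N_n\to0$.

If instead $\KK$ is bounded on $[0,\tau)$, choose $q_n\in[\tau,q]$ with $q_n\to\tau$ and $k^n\in\KK$ with $N_n=(k^n)^*_{q_n}\to\infty$. Take $t_n\le q_n$ with $b_{t_n}(k^n)\ge N_n/2$. By Step 1, $t_n\ge\tau$ for large $n$. Put $s_n=\tau$.

In both cases $s_n,t_n\to\tau$ from the same side and $(k^n)^*_{s_n-}/N_n\to0$. By \eqref{repr} and Lemma \ref{family}(i), both $Y^{k^n}_{s_n}/N_n$ and $(Y^{k^n}_{t_n}-Y^{k^n}_{s_n})/N_n$ tend to $0$ in probability. This contradicts \eqref{small}.

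By Schaefer's theorem \cite[Theorem 11.3]{GT}, Steps 1 and 3 imply that $\Gamma$ has a fixed point in $D_q$. They also show that the set of fixed points is compact. Restrictions of fixed points to shorter intervals are fixed points, so a diagonal argument with $q\to\infty$ gives a solution on $\Rp$.
\end{proof}

Some growth condition is needed, even for Lipschitz $h$.

\begin{example}
Let $h(x)=x$ for $x\le0$ and $h(x)=1-e^{-x}$ for $x>0$. Take $l=0$, $u=+\infty$, $X_0=2$, $M=0$ and $g(x)=-3x$. Let $A_n\in\F_0$ be disjoint with $P(A_n)=2^{-n}$, let $t_n=1-2^{-n}$, and put $V_t=\sum_{n\ge1}\one_{A_n}\one_{\{t\ge t_n\}}$. Then (L), (A1), (A2) and (M) hold. For a solution, $k$ is nondecreasing. With $y_n=2+k_{t_n}$ we have $X_{t_n}\le y_n-3y_{n-1}$ on $A_n$, and therefore $0\le Eh(X_{t_n})\le1+2^{-n}(y_n-3y_{n-1})$. By induction $y_n\ge2^{n+1}$, so there is no solution on $[0,1]$.
\end{example}

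\section{Uniqueness for SDEs with general drivers}

We replace \eqref{bilip} and (M) by the following conditions.
\begin{itemize}
\item[(H1)] For every $q$ the function $\omega_q(r)=\sup\{\nabla_rh(t,y):t\le q,\ y\in\R\}$ is finite, and
\[
\sum_{n\ge1}\frac{\nabla_{r_n}h(t_n,x_n)}{\omega_q(r_n)}=\infty
\]
for every convergent sequence $(t_n,x_n)$ in $[0,q]\times\R$.
\item[(Mb)] For all $\varepsilon,q>0$ the compensator of $|V|+\sum_{s\le\cdot}|\Delta M_s|\one_{\{|\Delta M_s|>\varepsilon\}}$ is bounded on $[0,q]$ by a constant.
\end{itemize}
Under \eqref{bilip} every term of the series is at least $c_1/c_2$. Condition (M) implies (Mb), because the sum of the large jumps increases no faster than $[M]/\varepsilon$. Note that (Mb) does not restrict the continuous part of $M$.

\begin{theorem}\label{uniq}
Assume {\rm(H1)}, {\rm(A1)}, {\rm(A2)} and either {\rm(Mb)} or {\rm(Me)}. Then \eqref{sde} has at most one solution.
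\end{theorem}
\begin{proof}
Let $(X^i,k^i)$, $i=1,2$, be solutions. Put $\delta=k^2-k^1$ and $R=X^2-X^1-\delta$. Then
\[
R=H\cdot M+G\cdot V,\qquad|H|+|G|\le c(|R_-|+|\delta_-|).
\]
By (S) it suffices to show that $\delta=0$. Suppose that $|\delta_q|>4r_{n_0}$ for some $q,n_0$. For $n\ge n_0$ Lemma \ref{level} gives $t_n\le q$ with
\begin{equation}\label{tn}
|\delta_{t_n}|>2r_n,\qquad\delta^*_{t_n-}\le4r_n,\qquad\delta_{t_n}(\gamma^2_{t_n}-\gamma^1_{t_n})\le0.
\end{equation}
Let $\tau=\inf\{s:\delta_s\ne0\}$. Then $t_n\ge\tau$. Also $t_n\to\tau$, since $t_n\le s$ as soon as $4r_n<|\delta_s|$.

\emph{Step 1.} Let $\psi(x)=(1+x^2)^{1/2}-1$. We estimate all scales together and show that
\begin{equation}\label{allscales}
E\sum_{n\ge n_0}\psi(R_{t_n}/r_n)<\infty.
\end{equation}
Fix $j\ge n_0$ and put $S_t=1+\sum_{n=n_0}^j\psi(R_{t\wedge t_n}/r_n)$. At time $s$ only the terms with $t_n\ge s$ move, and the sums below run over these $n$. Write $z_n=R_{s-}/r_n$ and $e_n=|\delta_{s-}|/r_n$. Each of these sequences is part of a geometric progression with ratio $2$. Moreover $|z_n|\le S_{s-}$, and $e_n\le4$ by \eqref{tn}. Consequently
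\begin{equation}\label{geom1}
\sum_n(|z_n|+e_n)\le10S_{s-}
\end{equation}
and, with an absolute constant $C$,
\begin{equation}\label{geom2}
\sum_n\frac{(|z_n|+e_n)^2}{(1+|z_n|)^3}\le2\sum_n\min(z_n^2,|z_n|^{-1})+2\sum_ne_n^2\le C.
\end{equation}
Apply It\^o's formula to $S$. As $|\psi'|\le1$, the total contribution of $V$, jumps included, is at most $10cS_-\,d|V|$ by \eqref{geom1}. The first order terms in $M$ form a local martingale $N$. As $\psi''(x)=(1+x^2)^{-3/2}$, the continuous second order terms are at most $C\,d[M]$ by \eqref{geom2}. There remain the jump terms
\[
\sum_n\big(\psi(z_n+y_n)-\psi(z_n)-\psi'(z_n)y_n\big),\qquad y_n=H_s\Delta M_s/r_n,
\]
where $|y_n|\le c(|z_n|+e_n)|\Delta M_s|$. If $c|\Delta M_s|>1/2$, we bound this sum by $2\sum_n|y_n|\le20cS_{s-}|\Delta M_s|$. If $c|\Delta M_s|\le1/2$, every $x$ between $z_n$ and $z_n+y_n$ satisfies $|x|\ge|z_n|/2-2$, so that $\psi''(x)\le C(1+|z_n|)^{-3}$. By \eqref{geom2} the sum is then at most $C|\Delta M_s|^2$. Altogether, with $C$ independent of $j$,
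\begin{equation}\label{dS}
dS\le CS_-\,dB'+C\,d[M]+dN,\qquad B'=|V|+\sum_{s\le\cdot}|\Delta M_s|\one_{\{c|\Delta M_s|>1/2\}}.
\end{equation}
Under (Mb), Lemma \ref{gron} gives $ES_q\le C(1+E[M]_q)$. Under (Me), note that $d[S]\le CS_-^2\,d([M]+[V])$ by \eqref{geom1}. Together with \eqref{dS} this yields $d(S^2)\le CS_-^2\,dB+dN'$, with $B$ as in (Me) and a local martingale $N'$. Lemma \ref{gron} and the Schwarz inequality give $ES_q\le(Ee^{C\widetilde B_q})^{1/2}$. Letting $j\to\infty$ proves \eqref{allscales}.

\emph{Step 2.} Write $\zeta_n=|R_{t_n}|/r_n$. Let $x_n=X^1_{t_n}$ if $\delta_{t_n}>0$, and $x_n=X^1_{t_n}-r_n$ if $\delta_{t_n}<0$. We have $\operatorname{sgn}(\delta_{t_n})(X^2_{t_n}-X^1_{t_n})\ge(2-\zeta_n)r_n$. For $\zeta_n>2$, an interval of length $(\zeta_n-2)r_n$ is covered by at most $\zeta_n-1$ intervals of length $r_n$. Therefore
\[
\operatorname{sgn}(\delta_{t_n})\big(h(t_n,X^2_{t_n})-h(t_n,X^1_{t_n})\big)\ge\nabla_{r_n}h(t_n,x_n)\one_{\{\zeta_n\le1\}}-\omega_q(r_n)(\zeta_n-1)^+.
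\]
By \eqref{tn} the left side has nonpositive expectation. Since $(x-1)^+\le\psi(x)$, \eqref{allscales} gives
\[
E\sum_{n\ge n_0}\frac{\nabla_{r_n}h(t_n,x_n)}{\omega_q(r_n)}\one_{\{\zeta_n\le1\}}<\infty.
\]
It also gives $\zeta_n\to0$ a.s. Hence the series without the indicators converges a.s. But $(t_n,x_n)\to(\tau,X^1_\tau)$ by right continuity, which contradicts (H1).
\end{proof}

The next statement contains \cite[Theorem 4.3]{FS}. It follows from Theorems \ref{exist} and \ref{uniq}, together with \eqref{repr} and Lemma \ref{family}(ii).

\begin{corollary}\label{main}
Assume {\rm(H1)}, {\rm(A1)}, {\rm(A2)}, \eqref{growth} with $p=1$, $E|X_0|<\infty$ and $l_0\le Eh(0,X_0)\le u_0$. Under {\rm(M)}, equation \eqref{sde} has a unique strong solution, and $EX^*_q<\infty$ for all $q$. Existence and uniqueness also hold under {\rm(Mb)} if $f,g$ are bounded, and under {\rm(Me)} if $EX_0^2<\infty$.
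\end{corollary}

We turn to the necessity of (H1).

\begin{theorem}\label{conv}
Let $h=h(x)$ satisfy {\rm(H0)} and be Lipschitz outside a bounded interval. If {\rm(H1)} fails, then there are barriers $l\le u$, a constant $X_0$, a bounded $g$ and a process $V$ such that, with $f=0$ and $M=0$, conditions {\rm(A1)}, {\rm(A2)}, {\rm(M)} hold and \eqref{sde} has two different bounded solutions.
\end{theorem}
\begin{proof}
Write $\omega=\omega_q$; it is finite. Let $y_n$ maximize $\nabla_{r_n}h$ over a large fixed compact interval. Then $\nabla_{r_n}h(y_n)\ge r_n(h(1)-h(0))$, whereas $\nabla_{r_n}h\le Cr_n$ outside that interval. So $\omega(r_n)\le C\nabla_{r_n}h(y_n)$. As (H1) fails, there are $x_n\to x_\infty$ and $n_0$ such that
\[
p_n=\frac{\nabla_{r_n}h(x_n)}{\nabla_{r_n}h(y_n)}\quad\text{satisfy}\quad\sum_{n\ge n_0}p_n\le\frac12.
\]
From now on $n\ge n_0$. Take disjoint events $A_n\in\F_0$ with $P(A_n)=p_n$. Let $t_n=1+1/n$, $t_{n_0-1}=\infty$ and $s_n\in(t_{n+1},t_n)$. On $[t_{n+1},t_n]$ choose a continuous $\theta$ with values in $[0,1]$ which vanishes at the endpoints and equals $1$ at $s_n$, and put
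\[
g(t,x)=1-4\theta(t)\min\big((x-x_{n+1})^+,r_{n+1}\big).
\]
At all other times put $g=1$. Then $g$ is bounded, continuous and $4$-Lipschitz in $x$. For a bounded sequence $(v_n)$ to be chosen, let
\[
V=\sum_n\one_{A_n}\big(\one_{[s_n,t_n)}+v_n\one_{[t_n,t_{n-1})}\big).
\]
This process is predictable and $|V|_t\le C\one_{\{t\ge1\}}$, so (M) holds.

Let $X_0=x_\infty$. Put $k^1=k^2=0$ on $[0,1]$, and $k^1=x_n-x_\infty$, $k^2=k^1+r_n$ on $[t_n,t_{n-1})$. Define
\[
X^1=X_0+V+k^1,\qquad X^2=X_0+V+k^2-\sum_n2r_n\one_{A_n}\one_{[s_n,\infty)}.
\]
On $A_n$ we have $X^1_{s_n-}=x_{n+1}$ and $X^2_{s_n-}=x_{n+1}+r_{n+1}$, where $g(s_n,\cdot)$ equals $1$ and $1-2r_n$ respectively. At the other jump times of $V$ we have $g=1$. So both pairs satisfy the identity \eqref{sde}.

Consider the time $t_n$. On $A_n$ we have $X^1_{t_n}=x_n+v_n$ and $X^2_{t_n}=X^1_{t_n}-r_n$. Off $A_n$ we have $X^1_{t_n}=x_n$ and $0\le X^2_{t_n}-x_n\le r_n$, with $X^2_{t_n}-x_n=r_n$ outside $\bigcup_jA_j$. Hence $\gamma^i_t=Eh(X^i_t)$ satisfy
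\[
\gamma^2_{t_n}-\gamma^1_{t_n}=\beta_n\nabla_{r_n}h(x_n)-p_n\nabla_{r_n}h(x_n+v_n-r_n),
\]
where $\beta_n\in[1/2,1]$ does not depend on the sequence $(v_j)$. This expression is nonnegative if $x_n+v_n-r_n=x_n$ and nonpositive if $x_n+v_n-r_n=y_n$. We choose $v_n$ in between so that it vanishes.

Finally let $l=\gamma^1\wedge\gamma^2$ and $u=\gamma^1\vee\gamma^2$. Then $l_{t_n}=\gamma^i_{t_n}=u_{t_n}$ for all $n$. The functions $k^i$ jump only at the points $t_n$, and $k^i_s=k^i_t$ if $(s,t]$ contains none of them. So both pairs satisfy Definition \ref{def}.
\end{proof}

\begin{remark}\label{logrem}
For Lipschitz $h=h(x)$ the ratio $\omega(r_n)/r_n$ lies between two positive constants, so (H1) is \eqref{series}. For instance $h(x)=x/\log^\beta(e+1/|x|)$, $\beta>0$, always gives uniqueness under (A1), (A2), (M) if and only if $\beta\le1$. More generally, \eqref{series} holds if $\nabla_rh\ge r/(CK(r))$ for a nonincreasing $K$ with $\int_0^1dr/(rK(r))=\infty$. Proposition \ref{poisson} shows that this integral condition is sharp already for a Poisson driver.
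\end{remark}

We do not characterize the admissible drivers. However, one exponential moment in (Me) is not enough, even for $h(x)=x$.

\begin{example}
Let $h(x)=g(x)=x$, $M=0$, $X_0=0$ and $l=u=0$, so that $(0,0)$ is a solution. Take disjoint $A_n\in\F_0$ with $P(A_n)=p_n=2^{-n}$, $n\ge1$, and define $v_n$ by
\[
e^{(1-p_n)v_n}=1+5(1-p_n)/p_n.
\]
Let $b^n$ grow linearly from $0$ to $v_n$ on $I_n=[1/(n+1),1/n]$ and be constant on each side of $I_n$. Put $V=\sum_n\one_{A_n}b^n$. Then $V$ is continuous and increasing, and $Ee^{\lambda V_\infty}<\infty$ for every $\lambda<1$. For $t\in I_n$ let
\[
k_t=(-4)^{-n-1}\Big(1-\frac{p_n}{1-p_n}\big(e^{(1-p_n)b^n_t}-1\big)\Big),
\]
and let $k_0=0$, $k_t=k_1$ for $t\ge1$. The function $k$ is continuous, with $k_{1/n}=(-4)^{-n}$. Let $X$ solve $X=X\cdot V+k$. On $A_n$, for $t\in I_n$, we have $X_t=(-4)^{-n-1}e^{(1-p_n)b^n_t}$ and $dk=-p_nX\,db^n$. Hence $EX_t$ is constant on each $I_n$. Since $|X_t|\le C2^{-n}$ for $t\le1/n$, we get $EX_t=0$ for all $t$. So $(X,k)$ is a second bounded solution.
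\end{example}

\section{Uniqueness for SDEs with continuous drivers}

By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\rho$ on $\Rp$ with $\rho(0)=0$. We consider the following assumptions.
\begin{itemize}
\item[(A3)] $|f(t,x)-f(t,y)|\le\rho_f(|x-y|)$ and $|g(t,x)-g(t,y)|\le\rho_g(|x-y|)$ for moduli $\rho_f,\rho_g$, not both zero.
\item[(H2)] There is an even function $w\ge1$, nondecreasing on $\Rp$, with the following property. For every $N$ there is a nonincreasing $K:(0,1]\to[e,\infty)$ satisfying \eqref{test} such that
\[
\nabla_rh(t,y)\le w(y)K(r)\nabla_rh(t,x),\qquad t\le N,\ |x|\le N,\ y\in\R,\ 0<r\le1.
\]
\end{itemize}
Put $a_n=\rho_f(r_n)/r_n$ and $b_n=\rho_g(r_n)/r_n$. By concavity,
\begin{equation}\label{concave}
a_n\min(x,r_n)\le\rho_f(x)\le a_n(x+r_n),\qquad b_n\min(x,r_n)\le\rho_g(x)\le b_n(x+r_n).
\end{equation}
Since $\rho_f(r)/r$, $\rho_g(r)/r$ and $K(r)$ are nonincreasing, \eqref{test} is equivalent to
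\begin{equation}\label{dtest}
\sum_{n\ge1}\frac1{b_n+a_n^2\log K(r_n)}=\infty.
\end{equation}

We use an Osgood type lemma in which the exponent of integrability depends on the scale. This device is borrowed from Yudovich's uniqueness proof for the Euler equations \cite{Yu}.

\begin{lemma}\label{osgood}
Assume {\rm(Mc)}. Let $2\le p_1\le p_2\le\dots$ and $d_n=b_n+p_na_n^2$. Let $R=H\cdot M+G\cdot V$ be such that $\Phi_n(t)=\|R^*_t\|_{p_n}$ is finite and
\[
\|H_t\|_{p_n}\le C_0a_n(\Phi_n(t)+r_n),\qquad\|G_t\|_{p_n}\le C_0b_n(\Phi_n(t)+r_n),\qquad t\le q,\ n\le j.
\]
There is $\kappa>0$, depending only on $C_0$, such that $\|R^*_q\|_2\le r_i$ whenever $i\le j$ and $\kappa\sum_{n=i}^j1/d_n\ge m_q$.
\end{lemma}
\begin{proof}
For continuous local martingales starting at $0$ and $p\ge2$ we have $\|N^*_t\|_p\le C\sqrt p\,\|\langle N\rangle_t^{1/2}\|_p$ with an absolute $C$ (see \cite{BY}). Let $s\le t\le q$ and $m_t-m_s\le\kappa/d_n$. By Minkowski's inequality,
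\[
\Phi_n(t)\le\Phi_{n+1}(s)+C_0(C\sqrt\kappa+\kappa)(\Phi_n(t)+r_n).
\]
Choose $\kappa$ with $C_0(C\sqrt\kappa+\kappa)\le1/4$. Then $\Phi_{n+1}(s)\le r_{n+1}$ implies $\Phi_n(t)\le r_n$. Start from $\Phi_{j+1}(0)=0$ and apply this for $n=j,j-1,\dots,i$, using the continuity of $m$.
\end{proof}

In each application below $|H|+|G|\le C(1+|R|)$ on $[0,q]$, so $R^*_q$ has all moments.

\begin{theorem}\label{cuniq}
Assume {\rm(Mc)}, {\rm(A1)}, {\rm(A3)} and {\rm(H2)}. Then {\rm(S)} holds, and \eqref{sde} has at most one solution such that $\sup_{t\le q}Ew(X_t)^2<\infty$ for all $q$.
\end{theorem}
\begin{proof}
For (S) we use Lemma \ref{osgood} with $p_n=2$; then $\sum1/d_n=\infty$ by \eqref{dtest}. Let $R$ be the difference of solutions corresponding to $k$ and $k'$, where $(k-k')^*_q\le r_j$. By \eqref{concave} the lemma applies with $C_0=2$, and letting $j\to\infty$ gives uniqueness and continuity. For existence put $f^j(t,x)=r_j^{-1}\int_0^{r_j}f(t,x+y)\,dy$ and define $g^j$ likewise. These coefficients are Lipschitz, and $|f^{j'}(t,x)-f^j(t,y)|\le\rho_f(|x-y|+r_j)$ for $j'\ge j$, with a similar bound for $g$. By the lemma the corresponding solutions form a Cauchy sequence for the norm $\|(\cdot)^*_q\|_2$. The limit solves the equation in (S).

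Now let $(X^i,k^i)$, $i=1,2$, be solutions in the stated class. Put $\delta=k^2-k^1$ and $R=X^2-X^1-\delta=H\cdot M+G\cdot V$. Fix $q$ and choose $N\ge q$ with $P((X^i)^*_q\le N)\ge3/4$ for $i=1,2$. Take $K$ from (H2), and set $p_n=2\log K(r_n)$ and $\Phi_n(t)=\|R^*_t\|_{p_n}$. We claim that, with $C$ independent of $n$,
\begin{equation}\label{claim}
|\delta_t|\le C(\Phi_n(t)+r_n),\qquad t\le q,\ n\ge1.
\end{equation}

Let $r_n\le\lambda<|\delta_t|/4$. By Lemma \ref{level} and symmetry, we may assume that there is $s\le t$ with $\delta_s>2\lambda$ and $Eh(s,X^2_s)\le Eh(s,X^1_s)$. Put
\[
r=\lambda\wedge1\ge r_n,\qquad\alpha=\min_{|x|\le N}\nabla_rh(s,x)>0,\qquad\zeta=|R_s|/\lambda.
\]
On $\{\zeta\le1\}$ we have $X^2_s\ge X^1_s+r$. If $X^2_s<X^1_s$, the interval $[X^2_s,X^1_s]$ has length at most $|R_s|-r$. It is therefore covered by at most $|R_s|/r\le(1+\delta^*_q)\zeta$ intervals $[y,y+r]$ with $y\in[X^2_s,X^1_s]$. By (H2) the increment of $h(s,\cdot)$ over each of them is at most $(w(X^1_s)+w(X^2_s))K(r_n)\alpha$. Taking expectations and dividing by $\alpha$, we obtain
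\[
0\ge\tfrac34-P(\zeta>1)-CK(r_n)E\big[(w(X^1_s)+w(X^2_s))\,\zeta\,\one_{\{\zeta>1\}}\big].
\]
Let $\vartheta=\|\zeta\|_{p_n}$. Both $P(\zeta>1)$ and $E(\zeta^2;\zeta>1)$ are at most $\vartheta^{p_n}$, and $K(r_n)=e^{p_n/2}$. So the Schwarz inequality gives
\[
\tfrac34\le\vartheta^{p_n}+C(e\vartheta)^{p_n/2}.
\]
As $p_n\ge2$, this bounds $\vartheta$ below by a positive constant independent of $n,s,\lambda$. Hence $\lambda\le C\Phi_n(t)$, and \eqref{claim} follows.

By \eqref{concave}, $|H_t|\le a_n(|R_t|+|\delta_{t-}|+r_n)$, and similarly for $G$ with $b_n$. In view of \eqref{claim}, the hypothesis of Lemma \ref{osgood} holds for all $j$ with one constant $C_0$. By \eqref{dtest} we get $R=0$ on $[0,q]$, and then $\delta=0$ by \eqref{claim}.
\end{proof}

\begin{corollary}\label{holder}
Assume {\rm(Mc)}, {\rm(A1)}, {\rm(A2)} and \eqref{growth} for some $p>0$. Suppose that for every $N$ there are $c_N,\beta_N>0$ such that
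\[
\nabla_rh(t,x)\ge c_Nr^{\beta_N},\qquad t\le N,\ |x|\le N,\ 0<r\le1.
\]
If $E|X_0|^{2p}<\infty$ and $l_0\le Eh(0,X_0)\le u_0$, then \eqref{sde} has a unique strong solution.
\end{corollary}
\begin{proof}
Condition (H2) holds with $w(y)=1+|y|^p$ and $K(r)=Cr^{-\beta_N}$, because \eqref{dtest} is then comparable to the harmonic series. By \eqref{repr} and Lemma \ref{family}(ii), every solution satisfies $\sup_{t\le q}E|X_t|^{2p}<\infty$. Apply Theorems \ref{exist} and \ref{cuniq}.
\end{proof}

The corollary covers every strictly increasing polynomial and every function $|x|^p\operatorname{sgn}x$. For bounded $X_0$ and bounded Lipschitz coefficients, Theorems \ref{exist} and \ref{cuniq} also cover the exponential utility $h(x)=1-e^{-x}$, with $w(y)=e^{|y|}$ and constant $K$.

We now show that \eqref{test} cannot be weakened for any triple $(\rho_f,\rho_g,K)$. That dependence on the law can destroy uniqueness is known for McKean--Vlasov equations from Scheutzow \cite{Sch}. In the construction below, the difference of two solutions doubles in each of a sequence of time intervals accumulating at $0$.

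\begin{theorem}\label{cconv}
Let $\rho_f,\rho_g$ be moduli and let $K:(0,1]\to[e,\infty)$ be nonincreasing. Suppose that the integral in \eqref{test} is finite. Let $X_0=0$, let $M=W$ be a Wiener process and let $V_t=t$. Then there are bounded continuous $f,g$ satisfying {\rm(A3)}, a function $h=h(x)$ with
\begin{equation}\label{hclass}
\frac r{CK(r)}\le h(x+r)-h(x)\le r,\qquad x\in\R,\ 0<r\le1,
\end{equation}
and a continuous barrier $l$ with $\sup l<1$, such that \eqref{sde} with $u=1$ has two bounded continuous strong solutions with different laws. Neither of them reaches the upper barrier.
\end{theorem}
\begin{proof}
Let $K_n=\max(K(r_n),K_*)$, where $K_*\ge e^{22}$ is an absolute constant to be fixed. Call $n\ge1$ a \emph{drift index} if $b_n\ge a_n^2\log K_n$, and a \emph{noise index} otherwise. Put
\[
\tau_n=\frac{\pi\log2}{2b_n}\quad\text{(drift index)},\qquad\tau_n=\frac{704}{a_n^2\log K_n}\quad\text{(noise index)}.
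\]
Since \eqref{dtest} fails, $\sum\tau_n<\infty$. Let $t_n=2\sum_{j\ge n}\tau_j$ and $s_n=t_{n+1}+\tau_n$. On $I_n=[t_{n+1},s_n]$ let $\theta(t)=\sin(\pi(t-t_{n+1})/\tau_n)$. Put $\varepsilon_n=r_n/40$ and define $\eta_n=\pm\varepsilon_n$ by $\eta_1=\varepsilon_1$ and
\[
\eta_n=2\eta_{n+1}\quad\text{(drift index)},\qquad\eta_n=-2\eta_{n+1}\quad\text{(noise index)}.
\]
Fix a $4$-Lipschitz $\varphi:\R\to[0,1]$ equal to $1$ on $[1/4,6]$ and to $0$ outside $(0,7)$. For $t\in I_n$ set
\begin{align*}
F(t,z)&=\tfrac14a_n\theta(t)\,\eta_{n+1}\varphi(z/\eta_{n+1}),&G(t,z)&=0&&\text{(noise index)},\\
F(t,z)&=0,&G(t,z)&=b_n\theta(t)\big((z\wedge5\varepsilon_n)\vee(-5\varepsilon_n)\big)&&\text{(drift index)}.
\end{align*}
By \eqref{concave}, $F$ and $G$ have moduli $\rho_f$ and $\rho_g$ in $z$. They vanish at $z=0$ and at the endpoints of $I_n$, and on $I_n$ they are bounded by $\rho_f(r_n)$ and $\rho_g(r_n)$.

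\emph{Step 1: the difference of the two solutions.} We construct $\F_{t_n}$-measurable variables $\zeta_n$ with $|\zeta_n|\le5$ and $E\zeta_n=1$ such that
\begin{equation}\label{rec}
\zeta_n=\zeta_{n+1}\quad\text{(drift index)},\qquad\zeta_n=(3-\hat\zeta_n)/2\quad\text{(noise index)}.
\end{equation}
Here $\hat\zeta_n$ is the value at $s_n$ of the solution of
\begin{equation}\label{zeta}
d\zeta(t)=\tfrac14a_n\theta(t)\varphi(\zeta(t))\,dW_t,\qquad\zeta(t_{n+1})=\zeta_{n+1}.
\end{equation}
A solution of \eqref{zeta} starting in $[-5,5]$ is a martingale with values in $[-5,7]$. So \eqref{rec} preserves the bound and the mean. The difference of two solutions of \eqref{zeta} is a martingale that keeps its sign. So each noise step halves $L^1$ distances. Start the recursion with the value $1$ at index $j$ and let $j\to\infty$. If there are infinitely many noise indices, the values at each fixed index converge in $L^1$. Otherwise they are eventually constant. The limits are the required variables.

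On $I_n$ let $Z$ solve $dZ=F(t,Z)\,dW+G(t,Z)\,dt$ with $Z_{t_{n+1}}=\eta_{n+1}\zeta_{n+1}$. For a drift index $\int_{I_n}b_n\theta\,dt=\log2$, so $Z$ doubles. For a noise index $Z=\eta_{n+1}\zeta(\cdot)$. Thus $|Z|\le5\varepsilon_n$ on $I_n$, and
\begin{equation}\label{Zend}
Z_{s_n}=\eta_n\zeta_n\quad\text{(drift index)},\qquad Z_{s_n}=\eta_n\zeta_n+3\eta_{n+1}\quad\text{(noise index)}.
\end{equation}

\emph{Step 2: the negative part of $\zeta_n$.} Let $n$ be a noise index. From $E\zeta_{n+1}=1$ and $\zeta_{n+1}\le5$ we get $P(\zeta_{n+1}\ge1/2)\ge1/10$. Until it leaves $(1/4,6)$, the solution of \eqref{zeta} is a Brownian motion run with a deterministic clock of total length
\[
v=a_n^2\tau_n/32=22/\log K_n\le1.
\]
Start this Brownian motion at $z\in[1/2,5]$, and consider the event that on $[0,v]$ it stays at distance less than $1/4$ from the linear path from $z$ to $5$. By the Cameron--Martin formula and symmetry, this event has probability at least
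\[
c_0e^{-(5-z)^2/(2v)}\ge c_0e^{-11/v}=c_0K_n^{-1/2},\qquad c_0=P(W^*_1<1/4).
\]
On it the path stays in $(1/4,6)$ and $\hat\zeta_n\ge4$, so $\zeta_n\le-1/2$. Taking $K_*\ge(100/c_0)^2$, we obtain
\begin{equation}\label{neg}
E\zeta_n^-\ge\frac{c_0}{20}K_n^{-1/2}\ge\frac5{K_n}\ge\frac{E\zeta_n^+}{K_n}.
\end{equation}

\emph{Step 3: the function $h$.} Let $h(0)=0$, let $h'=1/K_n$ on $J_n=[30\varepsilon_n,40\varepsilon_n]=[3r_n/4,r_n]$ for $n\ge1$, and let $h'=1$ elsewhere. The intervals $J_n$ with $r_n<r$ have total length at most $r/2$, and outside them $h'\ge1/(K_*K(r))$. This gives \eqref{hclass}.

For a noise index $n$ consider the continuous function
\[
x\mapsto\eta_n^{-1}\big(Eh(x+\eta_n\zeta_n)-h(x)\big),\qquad x\in J_n.
\]
Recall that $|\eta_n\zeta_n|\le5\varepsilon_n$, and note that $h'=1$ on the two intervals of length $5\varepsilon_n$ adjacent to $J_n$. At the midpoint of $J_n$ the function equals $E\zeta_n/K_n>0$. At the left endpoint if $\eta_n>0$, and at the right endpoint if $\eta_n<0$, it equals $E\zeta_n^+/K_n-E\zeta_n^-$, which is nonpositive by \eqref{neg}. So there is $x_n\in J_n$ with
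\begin{equation}\label{match}
Eh(x_n+\eta_n\zeta_n)=h(x_n).
\end{equation}
For a drift index $n$ let $x_n=x_j$, where $j$ is the first noise index after $n$, and let $x_n=0$ if there is none. Then $0\le x_n\le r_n$ for all $n$. For drift indices $x_n=x_{n+1}$, and for noise indices $x_n-x_{n+1}\ge10\varepsilon_n$.

\emph{Step 4: the barrier and the solutions.} For $t\in I_n$ put
\begin{gather*}
f(t,x)=F(t,x-x_{n+1}),\qquad g(t,x)=G(t,x-x_{n+1}),\\
X^1_t=x_{n+1},\qquad X^2_t=x_{n+1}+Z_t,\qquad l_t=\min\big(h(X^1_t),Eh(X^2_t)\big).
\end{gather*}
At all other times put $f=g=0$. Then $f,g$ are bounded, continuous and satisfy (A3). On $I_n$ both processes solve \eqref{sde} with $dk^i=0$.

On $[s_n,t_n]$, for a drift index, keep $X^1,X^2,l$ constant. For a noise index let $l$ increase linearly from $l_{s_n}$ to $h(x_n)$; note that $l_{s_n}\le h(x_{n+1})<h(x_n)$. Set
\[
X^i_t=X^i_{s_n}+k^i_t-k^i_{s_n},\qquad k^i_t-k^i_{s_n}=\inf\{z\ge0:Eh(X^i_{s_n}+z)\ge l_t\}.
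\]
These increments are continuous and nondecreasing, and they increase only when $Eh(X^i_t)=l_t$. The numbers $x_n-x_{n+1}$ and $x_n-x_{n+1}-3\eta_{n+1}$ are positive. By \eqref{Zend} and \eqref{match} they are the increments of $k^1$ and $k^2$ over $[s_n,t_n]$.

So for both kinds of index $X^1_{t_n}=x_n$, $X^2_{t_n}=x_n+\eta_n\zeta_n$ and $l_{t_n}=\min_iEh(X^i_{t_n})$, and the pieces fit together continuously. On $[t_{n+1},t_n]$ the quantities $|X^i|$, $|l|$ and the increments of $k^i$ are at most $Cr_n$. Hence everything extends continuously to $t=0$ with value $0$, and \eqref{sde} holds. After $t_1$ keep everything constant. We have $Eh(X^i_t)\le r_1+5\varepsilon_1<1$, so both pairs satisfy Definition \ref{def}. Finally $EX^2_{t_n}-EX^1_{t_n}=\eta_n\ne0$.
\end{proof}

\begin{remark}
(a) For constant $K$, condition \eqref{test} is of the type given by Watanabe and Yamada \cite{WY} for multidimensional equations without reflection. For $\rho_g=0$ and $\rho_f(r)=r\log^\beta(1/r)$ near $0$, it holds exactly when $\beta\le1/2$. So there is a non-uniqueness example in which $h$ satisfies \eqref{bilip}, $g=0$, and $f$ is H\"older continuous in $x$ of every order less than $1$.

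(b) For $\rho_f(r)=\rho_g(r)=r$ and $K(r)=\exp(\log^\beta(e/r))$, $\beta>0$, condition \eqref{test} holds exactly when $\beta\le1$. So uniqueness can fail for a Wiener driver even though $f,g,h$ are Lipschitz and $h$ is strictly increasing.
\end{remark}

For a Poisson driver the same construction works with $K$ in place of $\log K$.

\begin{proposition}\label{poisson}
Let $K:(0,1]\to[e,\infty)$ be nonincreasing with $\int_0^1dr/(rK(r))<\infty$. Let $X_0=0$, $M=0$, $f=0$, $u=1$, and let $V$ be a standard Poisson process. Then \eqref{sde} has two different solutions for some $h$ satisfying \eqref{hclass}, some continuous $l$ and some bounded $g$ satisfying {\rm(A1)}, {\rm(A2)}.
\end{proposition}
\begin{proof}
In the previous proof treat every $n$ as a noise index. Take $\tau_n=40/K_n$, with $K_*$ so large that $t_1\le1/10$. On $I_n$ use $dZ=G(t,Z_-)\,dV$, where
\[
G(t,z)=\theta(t)\eta_{n+1}\varphi(z/\eta_{n+1}),\qquad\varphi(z)=\big(\min(4z,5-z)\big)^+.
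\]
A jump of $V$ moves $z=Z/\eta_{n+1}$ to $z+\theta\varphi(z)$, and this preserves $[-5,5]$. Put $\zeta_n=1$ on $\{V_{t_n}=0\}$. The recursion $\zeta_n=(3-Z_{s_n}/\eta_{n+1})/2$ then defines all $\zeta_n$ path by path, with $|\zeta_n|\le5$ and $E\zeta_n\ge1-6t_1>0$. With probability at least $\tau_n/4$, the process $V$ has exactly one jump in $[0,t_n]$ and it lies in the middle third of $I_n$. There $\theta\ge3/4$, so $\zeta_n\le-1/2$. Hence $E\zeta_n^-\ge5/K_n\ge E\zeta_n^+/K_n$, and Steps 3 and 4 apply as before.
\end{proof}

\section{Appendix. The deterministic problem and a Gronwall inequality}

We need the Skorokhod problem in a time-dependent interval only for the input $0$.

\begin{theorem}[{\cite[Theorem 2.6]{BKR}}]\label{det}
Let $\bar l,\bar u\in D$, $\bar l\le\bar u$ and $\bar l_0\le0\le\bar u_0$; one barrier may be absent. There is a unique $k\in D$ with $k_0=0$ that satisfies {\rm(ii)} and {\rm(iii)} of Definition \ref{def} with $(k,\bar l,\bar u)$ in place of $(\gamma,l,u)$. It is given by
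\begin{equation}\label{lambda}
k_t=\Lambda(\bar l,\bar u)_t=\min\Big(\sup_{s\le t}\bar l_s^{\,+},\ \inf_{s\le t}\big[\bar u_s\vee\sup_{s\le v\le t}\bar l_v\big]\Big).
\end{equation}
\end{theorem}

By \eqref{lambda}, $\Lambda$ is $1$-Lipschitz for the supremum norm on each interval $[0,t]$, and $k^*_t\le(|\bar l|\vee|\bar u|)^*_t$. The last lemma is a standard stochastic form of Gronwall's inequality.

\begin{lemma}\label{gron}
Let $U\ge0$ be a semimartingale with $U_0=1$ and $dU\le U_-\,dB+dJ+dN$. Here $N$ is a local martingale, $B,J$ are adapted increasing c\`adl\`ag processes starting at $0$, and $B$ is locally integrable. Then for every bounded stopping time $\tau$,
\[
E(e^{-\widetilde B_\tau}U_\tau\mid\F_0)\le1+E(J_\tau\mid\F_0).
\]
\end{lemma}
\begin{proof}
The process $N'=N+U_-\cdot(B-\widetilde B)$ is a local martingale, and $de^{-\widetilde B}\le-e^{-\widetilde B}d\widetilde B$. Since $\widetilde B$ is predictable, integration by parts gives
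\[
d(e^{-\widetilde B}U)=e^{-\widetilde B}\,dU+U_-\,de^{-\widetilde B}\le dJ+e^{-\widetilde B}\,dN'.
\]
Localize and apply Fatou's lemma.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BY} M.T. Barlow, M. Yor, Semi-martingale inequalities via the Garsia--Rodemich--Rumsey lemma, and applications to local times, J. Funct. Anal. 49 (1982) 198--229.
\bibitem{BCGL} P. Briand, P.-\'E. Chaudru de Raynal, A. Guillin, C. Labart, Particles systems and numerical schemes for mean reflected stochastic differential equations, Ann. Appl. Probab. 30 (2020); arXiv:1612.06886.
\bibitem{BEH} P. Briand, R. Elie, Y. Hu, BSDEs with mean reflection, Ann. Appl. Probab. 28 (2018) 482--510.
\bibitem{BGL} P. Briand, A. Ghannoum, C. Labart, Mean reflected stochastic differential equations with jumps, Adv. in Appl. Probab. 52 (2020); arXiv:1803.10165.
\bibitem{BKR} K. Burdzy, W. Kang, K. Ramanan, The Skorokhod problem in a time-dependent interval, Stochastic Process. Appl. 119 (2009) 428--452.
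\bibitem{FS} A. Falkowski, L. S\l omi\'nski, Mean reflected stochastic differential equations with two constraints, Stochastic Process. Appl. 141 (2021); arXiv:2005.12098. Numbering refers to the arXiv version.
\bibitem{Fr} D. Fra\v nkov\'a, Regulated functions, Math. Bohem. 116 (1991) 20--59.
\bibitem{GT} D. Gilbarg, N.S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
\bibitem{HX} S. Hong, S. Xiao, Mean reflected McKean--Vlasov stochastic differential equation, arXiv:2303.10636.
\bibitem{JLM} I. Jarni, A. Laayoun, B. Missaoui, Multidimensional McKean--Vlasov SDEs with mean reflection: well-posedness and existence of optimal control, arXiv:2512.19932.
\bibitem{Li} H. Li, Reflected stochastic differential equations driven by $G$-Brownian motion with nonlinear constraints, arXiv:2604.22130.
\bibitem{LN} H. Li, N. Ning, Stochastic differential equations driven by $G$-Brownian motion with mean reflections, arXiv:2306.08931.
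\bibitem{LiShi} H. Li, J. Shi, Mean-field BSDEs with non-Lipschitz coefficients and double mean reflections, arXiv:2510.11228.
\bibitem{LS} R.Sh. Liptser, A.N. Shiryayev, Theory of Martingales, Kluwer, 1989.
\bibitem{Pr} P. Protter, Stochastic Integration and Differential Equations, 2nd ed., Springer, 2004.
\bibitem{Sch} M. Scheutzow, Uniqueness and non-uniqueness of solutions of Vlasov--McKean equations, J. Austral. Math. Soc. Ser. A 43 (1987) 246--256.
\bibitem{Sk} A.V. Skorokhod, Stochastic equations for diffusion processes in a bounded region, Theory Probab. Appl. 6 (1961) 264--274.
\bibitem{WY} S. Watanabe, T. Yamada, On the uniqueness of solutions of stochastic differential equations II, J. Math. Kyoto Univ. 11 (1971) 553--563.
\bibitem{YW} T. Yamada, S. Watanabe, On the uniqueness of solutions of stochastic differential equations, J. Math. Kyoto Univ. 11 (1971) 155--167.
\bibitem{Yu} V.I. Yudovich, Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid, Math. Res. Lett. 2 (1995) 27--38.
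\end{thebibliography}

\end{document}
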